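# Valid inference for cross-validation at the boundary of stability

Claude

*Autonomous unpublished manuscript*

**Abstract:** Cross-validation uses each observation once for testing and many times for training. Existing general central limit theorems need the learning algorithm to be so stable that this reuse is negligible. They exclude nearest-neighbor rules with a fixed number of neighbors and regressions whose dimension is proportional to the sample size, where the usual confidence interval can undercover badly. We treat the regime in which reuse matters. First, adapting a device from matching with replacement, we collect all uses of a unit into one contribution and express the variance through the reciprocal influence of pairs of units. Second, we prove asymptotic normality and give a consistent variance estimator for a general algorithm and any number of folds, under a spectral condition whose exponent cannot be improved. Third, we verify the conditions for nearest neighbors with repeated measures and for high-dimensional least squares, ridge and penalized logistic regression.

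**Keywords:** cross-validation, algorithmic stability, matching with replacement, Stein's method

**MSC 2020:** 62G20, 60F05

## 1 Introduction

Cross-validation estimates prediction error by averaging held-out losses, and the usual confidence interval treats those losses as independent. They are dependent, because each test point helps to train the rules that predict the others. Bayle et al. [1] showed that the dependence can be ignored if replacing one of $N$ training points changes the centered loss by $o(1/N)$ in mean square.

Many standard methods just miss this condition. Removing one point changes a nearest-neighbor prediction with probability of order $1/N$. In a regression with dimension proportional to $N$, it moves a typical prediction by order $N^{-1/2}$. Both changes have mean square of order exactly $1/N$. Bates et al. [2] documented serious undercoverage in high-dimensional regression, asked when the usual interval fails, and proposed nested cross-validation as a remedy. We know of no general limit theorem or provably valid interval for this boundary regime.

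Matching with replacement faces a similar difficulty, since one control may serve many treated units. Rerunning the match on bootstrap samples fails [3]. Glazer and Pimentel [4], building on Otsu and Rai [5], instead reorder the estimator so that each independent trajectory has one term recording all of its uses. They hold these terms fixed during resampling, and their proof rests on moment bounds for the amount of reuse.

We carry this idea over to cross-validation. First, we reorder the estimator by training unit, which identifies the variance that the usual interval omits. Second, we prove that a corrected interval is valid. The main obstacle is that, unlike in matching, the unit-level terms remain dependent given the covariates. Finally, we verify our conditions for the two families of methods above.

Section 2 sets out the framework, and Section 3 introduces the unit-level contributions. Section 4 reviews earlier work and states the main theorem. Section 5 gives applications and Section 6 discusses limitations. Proofs are in the supplementary material.

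## 2 Statistical framework

### 2.1 Setting and notation

We observe independent units $Z_1,\dots,Z_N$ with common law $P$. A unit may be one covariate-outcome pair or a whole trajectory of dependent measurements. For $T\subseteq[N]=\{1,\dots,N\}$, a symmetric deterministic algorithm produces a rule $f_T$ from the units in $T$. Given a loss $\psi$, the risk of this rule is $R_T=\int\psi(z,f_T)\,dP(z)$. The law, algorithm and loss may all change with $N$.

Unit $i$ has a nonrandom training set $T_i\subseteq[N]\setminus\{i\}$ of size $n$ or $n+1$, where $n\ge(N-1)/2$. This covers balanced $K$-fold cross-validation for every $2\le K\le N$. Put

$$L_i=\psi(Z_i,f_{T_i}),\qquad \bar L=\frac1N\sum_iL_i,\qquad \bar R=\frac1N\sum_iR_{T_i}.$$

As in [1], the target is $\bar R$, the average risk of the fitted rules. For leave-one-out cross-validation we also treat $R_{[N]}$, the risk of the rule fitted to all the data.

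For distinct $i,j,l$, let $L_i^{(j)}$ and $L_i^{(jl)}$ be the losses of unit $i$ after removing $j$, or both $j$ and $l$, from $T_i$. Define $N\times N$ *influence matrices* by

$$d_{ij}=L_i-L_i^{(j)},\qquad d^{(l)}_{ij}=L_i^{(l)}-L_i^{(jl)}.$$

Their diagonals are zero, as are row $l$ and column $l$ of $d^{(l)}$.

We write $a_N\lesssim b_N$ if, for every $\varepsilon>0$, $a_N\le N^\varepsilon b_N$ for all large $N$. For a random variable, $A\prec b_N$ means $\|A\|_{L^q}\lesssim b_N$ for every fixed $q$. Such bounds are always uniform over indices and training sets. The Euclidean, Frobenius and operator norms are $|\cdot|$, $\|\cdot\|_F$ and $\|\cdot\|_{\rm op}$.

### 2.2 Stability assumptions

(1) **Moments:** $L_i\prec1$.

(2) **Boundary stability:** $\|d-d^{(l)}\|_F\prec1$. Removing one unit changes the influence matrix by an essentially bounded amount. In particular, each row and column of $d$ has norm $\prec1$. The condition in [1] roughly requires the row norms to vanish.

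(3) **Risk stability:** $R_T-R_{T\setminus j}\prec1/N$ whenever $n-1\le|T|\le n+1$. One unit may alter individual predictions appreciably, but it has little effect on their average quality.

(4) **Dispersion:** $\|d\|_{\rm op}\prec N^{1/2-c}$ for some $c\in(0,1/2]$. Assumption 2 already gives this bound with $c=0$. The extra power prevents all the influence from lying in a few directions.

(5) **Nondegeneracy:** $\sigma_N^2=N\,E(\bar L-\bar R)^2$ is bounded away from zero. It suffices that the variances of $E[L_i\mid Z_i]$ be bounded away from zero (Lemma 1).

## 3 Unit-level contributions

Let $E_i$ integrate out $Z_i$ alone. Center each loss at its risk, writing $\xi_i=L_i-E_iL_i$, and define $\xi_i^{(j)}$ and $\xi_i^{(jl)}$ likewise. Let $\Delta=(\delta_{ij})$ and $\Delta^{(l)}$ be the influence matrices built from these centered losses. The estimation error is $\bar L-\bar R=S/N$, where $S=\sum_i\xi_i$.

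We now collect everything that unit $j$ adds to $S$:

$$D_j=S-\sum_{i\ne j}\xi_i^{(j)}=\xi_j+G_j,\qquad G_j=\sum_{i}\delta_{ij}.$$

The term $\xi_j$ is the unit's contribution as a test point. The term $G_j$ totals its uses as a training point, and takes the place of the residual weighted by match counts in [4]. Since $S-D_j$ does not involve $Z_j$, we have $ES^2=\sum_jE[\xi_jD_j]$. Lemma 1 puts this in the form

$$N\sigma_N^2=EV,\qquad V=\sum_i\xi_i^2+\sum_{i\ne j}\delta_{ij}\delta_{ji}.\tag{1}$$

Reuse therefore affects the variance only through *reciprocal* influence. The second form is the useful one for estimation. Each entry of $\Delta$ differs from the observable entry of $d$ by a risk difference of order $1/N$. These differences can accumulate to order one in $G_j$, but they are negligible in (1).

Identity (1) is a discrete version of the Skorokhod isometry, whose Gaussian form is developed in [6]. Similar covariance calculations underlie the variance bounds in [1,7], and a reciprocal term appears for jackknife instrumental variable estimators [8]. Our contribution is to show that $V$ concentrates and governs a normal limit.

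## 4 Inference

### 4.1 Inference methods for cross-validation

One line of work proves central limit theorems from stability conditions [1,9,10]. These conditions make the estimator asymptotically a sum of independent terms, so the reciprocal term in (1) vanishes. A second line covers less stable methods but bounds only the mean squared error, as in [11] for nearest neighbors and [12] for high-dimensional regression. Normal approximations for nearest-neighbor sums [13] are centered at the expectation and do not supply a standard error.

No variance estimator for $K$-fold cross-validation is universally unbiased [14], but this does not rule out consistency. Nested cross-validation [2] estimates the mean squared error from additional splits, without a theorem on coverage.

### 4.2 Corrected intervals

The procedure has four steps.

(1) Compute the held-out losses $L_i$ and their mean $\bar L$.

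(2) Compute the influences $d_{ij}$.

(3) Set
$$s^2=\frac1N\sum_i(L_i-\bar L)^2,\qquad \hat V=Ns^2+\sum_{i\ne j}d_{ij}d_{ji}.$$

(4) Report $\bar L\pm z_{1-\alpha/2}\hat V^{1/2}/N$.

Any convention may be used on the event $\hat V\le0$, whose probability vanishes. In place of step 4, one may follow [4] and resample the fixed unit-level quantities $C_i=\{\hat V/(Ns^2)\}^{1/2}(L_i-\bar L)$ without refitting. Let $\bar C^*$ be the mean of $N$ draws with replacement from them.

**Theorem 1.** *Under Assumptions 1–5:*

*(a) the Wasserstein-1 distance between $\sqrt N(\bar L-\bar R)/\sigma_N$ and the standard normal law is $\lesssim N^{-c}$;*

*(b) $E|\hat V/N-\sigma_N^2|\lesssim N^{-c}$;*

*(c) $\sup_x\big|\Pr\{N(\bar L-\bar R)/\hat V^{1/2}\le x\}-\Phi(x)\big|\lesssim N^{-c/2}$;*

*(d) $\sup_x\big|\Pr\{\sqrt N\bar C^*\le x\mid Z_1,\dots,Z_N\}-\Pr\{\sqrt N(\bar L-\bar R)\le x\}\big|\to0$ in probability.*

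*For leave-one-out cross-validation, $\bar R$ may be replaced by $R_{[N]}$ in (a), (c) and (d).*

The proof treats the contributions $D_j$ as a Stein coupling [15]. Operator norm conditions are familiar from quadratic forms [16] and second-order Poincaré inequalities [17]. The difficult step is concentration of the reciprocal term, for which the direct Efron–Stein bound is only of the same order as the term itself. We split the effect of removing a unit into a part controlled by $\|d\|_{\rm op}$ and a sum of conditionally centered variables. A refinement of the Efron–Stein inequality then bounds the second part without any control of third differences.

### 4.3 The usual interval and the role of dispersion

Theorem 1 determines when the usual interval is correct.

**Corollary 1.** *Under Assumptions 1–5, the interval $\bar L\pm z_{1-\alpha/2}s/\sqrt N$ covers $\bar R$ with probability $2\Phi(z_{1-\alpha/2}\theta_N)-1+o(1)$, where $\theta_N^2=\sum_iE\xi_i^2/(N\sigma_N^2)$. It is asymptotically exact if and only if $E\operatorname{tr}(d^2)=o(N\sigma_N^2)$.*

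Assumption 4 cannot be weakened to $c=0$. Take independent random signs $Z_i$, with $f_T=N^{-1/2}\sum_{j\in T}Z_j$ and $\psi(z,f)=zf$, and use leave-one-out cross-validation. All risks are zero and $d_{ij}=Z_iZ_j/\sqrt N$, so the other four assumptions hold and $\|d\|_{\rm op}\sim\sqrt N$. Yet $\sqrt N\bar L=N^{-1}(\sum_iZ_i)^2-1$ converges to a centered $\chi_1^2$ law.

## 5 Applications

### 5.1 Nearest neighbors with repeated measures

Let each unit contain $J$ instances $(X_{it},Y_{it})$, with $X_{it}\in\mathbb R^p$ and arbitrary dependence within the unit. We select neighbors by the instance replacement rule of [4]. For a query $x$, each training unit is represented by its instance closest to $x$, with ties inside a unit broken by time. The prediction is a function of the $k$ closest representatives. The loss of a unit is the average of a uniformly bounded loss over its instances. Ordinary $k$-nearest-neighbor classification is the case $J=1$.

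**Theorem 2.** *Let $k,J,p$ be fixed, and suppose every sphere has probability zero under the law of each $X_{it}$. Then Assumptions 1–4 hold with $c=1/2$.*

No density or smoothness is required, and one search for $k+1$ neighbors yields all of $d$. As an example, take $J=k=1$, a uniform scalar covariate and independent fair labels. For leave-one-out misclassification error, $\theta_N^2\to3/5$ (Section D). The usual 95% interval then has limiting coverage 87%.

### 5.2 High-dimensional regression

Let $Z=(X,Y)$ with $X\in\mathbb R^p$, and let $\beta_T$ minimize

$$F_T(\beta)=\sum_{j\in T}m(X_j^\top\beta,Y_j)+\tfrac12N\lambda|\beta|^2,\qquad\lambda\ge0.$$

The evaluation loss is $\psi_0(X^\top\beta,Y)$. Primes denote derivatives in the first argument.

**Theorem 3.** *Suppose that, for a constant $C$:*

*(i) $p\le CN$, and $u^\top X$ has sub-Gaussian norm at most $C|u|$ for every $u$;*

*(ii) $m$ is convex in its first argument, $|m''|,|m'''|,|\psi_0''|\le C$, and $m'(0,Y)$, $\psi_0(0,Y)$, $\psi_0'(0,Y)$ are all $\prec1$;*

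*(iii) for $|T|\ge n-2$, $F_T$ is $N\mu_T$-strongly convex with $1/\mu_T\prec1$.*

*Then Assumptions 1–4 hold with $c=1/4$.*

The model may be misspecified, and neither sparsity nor independent coordinates are needed. Condition (iii) holds whenever $\lambda$ is bounded away from zero, which covers ridge regression and ridge-penalized logistic regression scored by deviance or Brier loss. It also holds for ordinary least squares with a standard Gaussian design and $\limsup p/n<1$ (Section D).

For leave-one-out least squares in the Gaussian linear model with $p/N\to\gamma\in(0,1)$, Section D shows that

$$\theta_N^2\to\frac{1-\gamma}{1+\gamma}.$$

At $\gamma=1/2$, the usual 95% interval has limiting coverage 74%, while the corrected interval attains 95%.

The full matrix $d$ need not be computed here. The proof gives $Nd_{ij}d_{ji}\prec1$, so averaging over $N$ randomly drawn pairs estimates $\operatorname{tr}(d^2)/N$ with root mean squared error $\lesssim N^{-1/2}$. This takes at most $2N$ extra fits and leaves Theorem 1 unchanged.

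## 6 Discussion

Recording each unit's reuse gives valid cross-validation intervals in a regime where the held-out losses cannot be treated as independent. Because the loss is arbitrary, Theorem 1 also applies to the difference between two algorithms, provided each satisfies Assumptions 1–4 and the difference satisfies Assumption 5.

Our conditions do not contain those of [1], which need fewer moments and no second differences. We have not verified them for the lasso or for tree ensembles. Theorem 3 requires a smooth evaluation loss, so it omits the misclassification rate of a linear classifier. The intervals concern the risk of fitted rules, and inference for the expected risk over training samples would need a different variance. Finally, the rates in Theorem 1 are probably not optimal, and we have not studied finite-sample performance.

# Supplementary material

## A Proof of Theorem 1

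### A.1 Consequences of the assumptions

Bounds of the form $\prec$ can be added and multiplied. They are preserved by conditional expectations and by maxima over polynomially many indices. We also use the following rule.

**(H)** If $A\prec a$, $B\prec N$ and $\|B\|_{L^2}\lesssim b$, with $a,b\ge1$, then $\|AB\|_{L^2}\lesssim ab$.

To see this, split on the event $|A|\le N^\varepsilon a$. Its complement has probability smaller than any power of $N$.

Put $\kappa=N^{1/2-c}\ge1$ and $\Theta^l=\Delta-\Delta^{(l)}$. The entries of $d-\Delta$ and $d^{(l)}-\Delta^{(l)}$ are risk differences, so both matrices have Frobenius norm $\prec1$ by Assumption 3. Hence

$$\xi_i\prec1,\qquad\|\Theta^l\|_F\prec1,\qquad\|\Delta\|_F\prec\sqrt N,\qquad\|\Delta\|_{\rm op},\ \|\Delta^{(l)}\|_{\rm op}\prec\kappa.\tag{A1}$$

Row $l$ and column $l$ of $\Delta$ are those of $\Theta^l$. They therefore have norm $\prec1$, and $(\Delta^2)_{ll}\prec1$.

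The matrix $\Delta^{(l)}$ does not involve $Z_l$, and $E_i\delta_{ij}=E_i\Delta^{(l)}_{ij}=0$. For distinct $i,j,l$, second differences are symmetric:

$$\Theta^l_{ij}=\xi_i-\xi_i^{(j)}-\xi_i^{(l)}+\xi_i^{(jl)}=\Theta^j_{il}.\tag{A2}$$

### A.2 Lemmas

**Lemma 1.** *We have $ES^2=EV$ and $ES^2\ge\sum_i\operatorname{Var}(E[L_i\mid Z_i])$. Moreover, $EG_j^2\lesssim1$ and $ED_j^2\lesssim1$.*

**Proof.** Let $i\ne l$. Suppose that $a$ and $a'$ are annihilated by $E_i$, that $b$ and $b'$ are annihilated by $E_l$, that $a'$ does not involve $Z_l$, and that $b'$ does not involve $Z_i$. Then $E[ab']=E[a'b]=E[a'b']=0$, so

$$E[ab]=E[(a-a')(b-b')].$$

Taking $(a,a',b,b')=(\xi_i,\xi_i^{(l)},\xi_l,\xi_l^{(i)})$ gives $E[\xi_i\xi_l]=E[\delta_{il}\delta_{li}]$, which proves (1).

Since $E[\xi_l\mid Z_i]=0$ for $l\ne i$, we have $E[S\mid Z_i]=E[L_i\mid Z_i]-EL_i$. The lower bound follows by projecting $S$ onto sums of functions of single units.

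Now take $(a,a',b,b')=(\delta_{ij},\Delta^{(l)}_{ij},\delta_{lj},\Delta^{(i)}_{lj})$ with $i,j,l$ distinct. By (A2), $E[\delta_{ij}\delta_{lj}]=E[\Theta^j_{il}\Theta^j_{li}]$. Thus

$$EG_j^2=\sum_iE(\Theta^j_{ij})^2+\sum_{i,l\ne j,\ i\ne l}E[\Theta^j_{il}\Theta^j_{li}]\le E\|\Theta^j\|_F^2\lesssim1.$$

The bound for $D_j=\xi_j+G_j$ follows. □

The next lemma reduces to the Efron–Stein inequality when $B_{jl}=0$.

**Lemma 2.** *Let $F$ be a function of $Z_1,\dots,Z_N$. Suppose that for each $l$,*

$$F-F^{(l)}=A_l+\sum_{j\ne l}B_{jl},$$

*where $F^{(l)}$ does not involve $Z_l$, $E_jB_{jl}=0$, and all variables are square integrable. Then*

$$(\operatorname{Var}F)^{1/2}\le\Big(\sum_lEA_l^2\Big)^{1/2}+\Big(\sum_{j\ne l}EB_{jl}^2\Big)^{1/2}.$$

**Proof.** Let $F=\sum_{I\subseteq[N]}F_I$ be the Hoeffding decomposition, and put $M_l=\sum_{I\ni l}F_I/|I|$. Then $\sum_lM_l=F-EF$ and $E_lM_l=0$. Therefore

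$$\operatorname{Var}F=\sum_lE[(F-F^{(l)})M_l]=\sum_lE[A_lM_l]+\sum_{j\ne l}E[B_{jl}(M_l-E_jM_l)].$$

By orthogonality,

$$\sum_lEM_l^2=\sum_{I\ne\emptyset}\frac{EF_I^2}{|I|},\qquad\sum_{j\ne l}E(M_l-E_jM_l)^2=\sum_{I\ne\emptyset}\frac{|I|-1}{|I|}EF_I^2.$$

Both sums are at most $\operatorname{Var}F$. The Cauchy–Schwarz inequality completes the proof. □

**Lemma 3.** *Both $|\xi|^2=\sum_i\xi_i^2$ and $\operatorname{tr}(\Delta^2)$ have variance $\lesssim\kappa^2N$. Hence $E|V-N\sigma_N^2|\lesssim N^{1-c}$.*

**Proof.** For the first variable,

$$|\xi|^2-\sum_{i\ne l}(\xi_i^{(l)})^2=\xi_l^2+2(\Delta^\top\xi)_l-\sum_i\delta_{il}^2.$$

By (A1), the squares of these expressions sum to $\prec\kappa^2N$. Apply Lemma 2 with $B_{jl}=0$.

For the second variable,

$$\operatorname{tr}(\Delta^2)-\operatorname{tr}\{(\Delta^{(l)})^2\}=2\operatorname{tr}(\Delta\Theta^l)-\operatorname{tr}\{(\Theta^l)^2\}.$$

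In $\operatorname{tr}(\Delta\Theta^l)=\sum_{i,j}\delta_{ji}\Theta^l_{ij}$, the terms with $i=l$ or $j=l$ total $2(\Delta^2)_{ll}$. In the other nonzero terms, (A2) gives $\Theta^l_{ij}=\delta_{il}-\Delta^{(j)}_{il}$. Also $\sum_j(\Delta^2)_{jl}=(\Delta^\top G)_l$, where $G=(G_1,\dots,G_N)^\top$. It follows that

$$\operatorname{tr}(\Delta\Theta^l)=(\Delta^\top G)_l+(\Delta^2)_{ll}-\sum_{j\ne l}(\Delta\Delta^{(j)})_{jl}.$$

We apply Lemma 2 with

$$A_l=2(\Delta^\top G)_l+2(\Delta^2)_{ll}-\operatorname{tr}\{(\Theta^l)^2\},\qquad B_{jl}=-2\sum_i\delta_{ji}\Delta^{(j)}_{il}.$$

Here $E_jB_{jl}=0$, because $\Delta^{(j)}$ does not involve $Z_j$ and $E_j\delta_{ji}=0$.

The last two terms of $A_l$ are $\prec1$. We have $|G|\prec N$ by (A1), and $E|G|^2\lesssim N$ by Lemma 1. Rule (H) therefore gives $E|\Delta^\top G|^2\lesssim\kappa^2N$, so $\sum_lEA_l^2\lesssim\kappa^2N$. Finally, for each $j$,

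$$\sum_lB_{jl}^2\le4\|\Delta^{(j)}\|_{\rm op}^2\sum_i\delta_{ji}^2\prec\kappa^2.$$

Summing over $j$ finishes the proof. □

### A.3 Proof

**Part (a).** Put $\tau=\sigma_N\sqrt N$, $W=S/\tau$ and $W_j=W-D_j/\tau$. The variable $W_j$ does not involve $Z_j$. By Stein's method [18], the Wasserstein distance is at most the supremum of $|E[W\phi(W)-\phi'(W)]|$ over functions $\phi$ with $|\phi'|\le1$ and $\phi'$ 2-Lipschitz.

For such a function, $E_j\xi_j=0$ and Taylor's theorem give

$$E[W\phi(W)]=\frac1\tau\sum_jE[\xi_j\{\phi(W)-\phi(W_j)\}]=\frac1{\tau^2}E\Big[\phi'(W)\sum_j\xi_jD_j\Big]+\eta.$$

The remainder satisfies $|\eta|\le\tau^{-3}\sum_jE[|\xi_j|D_j^2]\lesssim N^{-1/2}$, by Lemma 1, rule (H) and Assumption 5.

Substituting $\xi_j=\delta_{ji}+\xi_j^{(i)}$ into $\sum_{i\ne j}\delta_{ij}\xi_j$ yields

$$\sum_j\xi_jD_j=V+\sum_iQ_i,\qquad Q_i=\sum_{j\ne i}\delta_{ij}\xi_j^{(i)}=(\Delta\xi)_i-(\Delta^2)_{ii}.$$

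The first expression for $Q_i$ shows that $E_iQ_i=0$. The second shows that $|Q|\prec\kappa\sqrt N$. Hence

$$\Big|\sum_iE[Q_i\phi'(W)]\Big|=\Big|\sum_iE[Q_i\{\phi'(W)-\phi'(W_i)\}]\Big|\le\frac2\tau\big(E|Q|^2\,E|D|^2\big)^{1/2}\lesssim N^{1-c}.$$

Lemma 3 gives $E|V/\tau^2-1|\lesssim N^{-c}$. Combining these bounds, $|E[W\phi(W)-\phi'(W)]|\lesssim N^{-c}$ uniformly in $\phi$.

**Part (b).** Assumption 3 and the Efron–Stein inequality give $\operatorname{Var}R_{T_i}\lesssim1/N$. The mean of $R_T$ depends only on $|T|$, so the means of the $R_{T_i}$ differ by $\lesssim1/N$. Thus $E\sum_i(R_{T_i}-\bar R)^2\lesssim1$. Also $ES^2/N=EV/N\lesssim1$ by (A1). Since

$$L_i-\bar L=\xi_i-S/N+(R_{T_i}-\bar R),$$

the Cauchy–Schwarz inequality gives

$$E\big|Ns^2-|\xi|^2\big|\lesssim\sqrt N.\tag{A3}$$

From $\|d-\Delta\|_F\prec1$ and $\|\Delta\|_F\prec\sqrt N$ we also obtain

$$\operatorname{tr}(d^2)-\operatorname{tr}(\Delta^2)\prec\sqrt N.\tag{A4}$$

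So $E|\hat V-V|\lesssim\sqrt N$, and Lemma 3 proves (b).

**Part (c).** The Kolmogorov distance to the standard normal law is at most twice the square root of the Wasserstein distance. For $W$ it is therefore $\lesssim N^{-c/2}$. By (b) and Markov's inequality, $|\hat V/\tau^2-1|\le N^{-c/2}$ outside an event of probability $\lesssim N^{-c/2}$. The claim follows because $\sup_x|\Phi(x\sqrt{1+u})-\Phi(x)|=O(|u|)$ as $u\to0$.

**Part (d).** Given the data, $\sqrt N\bar C^*$ has mean zero and variance $\hat V/N$. By the Berry–Esseen theorem, its Kolmogorov distance to the corresponding normal law is at most a constant times $\max_i|L_i-\bar L|/(Ns^2)^{1/2}$. The numerator is $\prec1$.

For the denominator, $N\sigma_N^2=\sum_jE[\xi_jD_j]\le(E|\xi|^2E|D|^2)^{1/2}$ shows that $N\lesssim E|\xi|^2$. By Lemma 3 and (A3), $Ns^2\ge\sqrt N$ with probability tending to one. The ratio therefore vanishes in probability, and (a) and (b) complete the argument.

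For leave-one-out cross-validation, Assumption 3 gives $\bar R-R_{[N]}\prec1/N$. Changing the target thus shifts $W$ by $\prec N^{-1/2}$, which preserves (a) and its consequences (c) and (d). □

**Proof of Corollary 1.** Lemma 3 and (A3) give $s^2/\sigma_N^2-\theta_N^2\to0$ in probability, so the coverage formula follows from (a). By (1) and (A4), $\theta_N^2=1-E\operatorname{tr}(d^2)/(N\sigma_N^2)+o(1)$. □

## B Proof of Theorem 2

We bound reuse through catchment areas, as in [4,19]. Let $\mu$ be the average of the laws of $X_{11},\dots,X_{1J}$. Let $q(x,w)$ be the $\mu$-measure of the closed ball centered at $x$ with radius $|x-w|$. Lemma 11.1 of [20] states that, for a constant $\gamma_p$ and every $w$ and $a>0$,

$$\mu\{x:q(x,w)\le a\}\le\gamma_pa.$$

Take $a=(\log N)^2/N$, and define the catchment area of unit $j$ as

$$\mathcal C_j=\{x:\min_tq(x,X_{jt})\le a\}.$$

Then $\mu(\mathcal C_j)\le J\gamma_pa$.

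Because spheres are null, each fixed $x$ satisfies $\Pr(x\in\mathcal C_j)\ge\mu\{w:q(x,w)\le a\}=a$. Call $x$ *good* for $T$ if it lies in $\mathcal C_j$ for at least $k+1$ units $j\in T$. When $|T|\ge n-1$, a binomial tail bound shows that $x$ fails to be good with probability smaller than any power of $N$, uniformly in $x$. If $x$ is good, it lies in the catchment area of each of its $k+1$ nearest units, since $q(x,w)$ is nondecreasing in $|x-w|$.

Say that unit $i$ *uses* unit $j$ if $j$ is among the $k+1$ units of $T_i$ nearest to some instance of $i$. Each unit uses at most $J(k+1)$ others. Each $X_{it}$ is independent of the units in $T_i$, so all instances are good outside an event of probability smaller than any power of $N$. Given $Z_j$, the number of other units with an instance in $\mathcal C_j$ is binomial with mean at most $J^2\gamma_p(\log N)^2$. Consequently, the number of units that use $j$ is $\prec1$.

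We now check the assumptions.

- Assumption 1 holds because the loss is bounded.
- The entry $d_{ij}$ is bounded, and it vanishes unless $i$ uses $j$. The absolute row and column sums of $d$ are therefore $\prec1$. Hence $\|d\|_{\rm op}\prec1$, which is Assumption 4.
- For distinct $i,j,l$, the entry $d_{ij}-d^{(l)}_{ij}$ vanishes unless $i$ uses both $j$ and $l$. The number of nonzero entries of $d-d^{(l)}$ is therefore $\prec1$, which gives Assumption 2.
- The difference $|R_T-R_{T\setminus j}|$ is at most a constant times $\mu(\mathcal C_j)+\mu\{x:x\text{ is not good for }T\}$. The last term lies in $[0,1]$ and has mean smaller than any power of $N$. This gives Assumption 3. □

## C Proof of Theorem 3

Write $m_r'(\beta)=m'(X_r^\top\beta,Y_r)$ and $H_T=\nabla^2F_T(\beta_T)$. All training sets below have size at least $n-2$. We use three standard facts.

- The design matrix $\mathbf X$ satisfies $\|\mathbf X\|_{\rm op}\prec\sqrt N$, by (i) and a net argument. In particular, $|X_r|\prec\sqrt N$.
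- If $v$ is independent of $X_j$ and $|v|\prec b$, then $v^\top X_j\prec b$.
- By (iii), $\|H_T^{-1}\|_{\rm op}\prec1/N$, and $|\beta-\beta_T|\le|\nabla F_T(\beta)|/(N\mu_T)$ for every $\beta$.

Taking $\beta=0$ in the last fact gives $|\beta_T|\prec1$. Hence $X_i^\top\beta_T\prec1$ for $i\notin T$, and Assumption 1 follows from (ii).

**Step 1: adding one unit.** This step follows the leave-one-out expansion of [21]. Let $j\notin T$ and $u=\beta_{T\cup j}-\beta_T$. Let $b$ solve

$$b=m'\big(X_j^\top\beta_T-b\,X_j^\top H_T^{-1}X_j,\ Y_j\big).$$

By convexity, the solution is unique and $|b|\le|m_j'(\beta_T)|\prec1$. For $r\ne j$, the vector $H_T^{-1}X_r$ is independent of $X_j$, so $X_r^\top H_T^{-1}X_j\prec N^{-1/2}$.

By Taylor's theorem and the choice of $b$, the gradient of $F_{T\cup j}$ at $\beta_T-bH_T^{-1}X_j$ equals $\sum_{r\in T}X_r\omega_r$, where

$$|\omega_r|\le Cb^2(X_r^\top H_T^{-1}X_j)^2\prec1/N.$$

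This gradient has norm at most $\|\mathbf X\|_{\rm op}|\omega|\prec1$. Therefore

$$|u+bH_T^{-1}X_j|\prec\frac1N,\qquad|u|\prec\frac1{\sqrt N},\qquad X_r^\top u\prec\frac1{\sqrt N}\quad(r\ne j).\tag{C1}$$

In particular, $d_{ij}\prec N^{-1/2}$.

The risk function $\mathcal R(\beta)=E\psi_0(X^\top\beta,Y)$ has a bounded Hessian, and $|\nabla\mathcal R(\beta_T)|\prec1$. The vector $H_T^{-1}\nabla\mathcal R(\beta_T)$ is independent of $X_j$, so (C1) gives $\nabla\mathcal R(\beta_T)^\top u\prec1/N$. Together with $|u|^2\prec1/N$, this proves Assumption 3.

**Step 2: adding two units.** Let $j,l\notin T$ be distinct, let $u$ be as above, and put $v=\beta_{T\cup l}-\beta_T$. Subtracting the first-order conditions shows that the gradient of $F_{T\cup\{j,l\}}$ at $\beta_T+u+v$ equals

$$\sum_{r\in T}X_r\omega_r+X_j\{m_j'(\beta_T+u+v)-m_j'(\beta_T+u)\}+X_l\{m_l'(\beta_T+u+v)-m_l'(\beta_T+v)\}.$$

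Here $\omega_r$ is a mixed second difference of $m_r'$, so $|\omega_r|\le C|X_r^\top u||X_r^\top v|\prec1/N$. By (C1), each of the three terms has norm $\prec1$. Hence

$$|\beta_{T\cup\{j,l\}}-\beta_{T\cup j}-\beta_{T\cup l}+\beta_T|\prec1/N.\tag{C2}$$

For a test unit $i$ outside these sets, $X_i$ is independent of the vector in (C2). Since $\psi_0''$ is bounded, (C1) and (C2) give $d_{ij}-d^{(l)}_{ij}\prec1/N$ for distinct $i,j,l$. The entries in row $l$ and column $l$ of $d$ are $\prec N^{-1/2}$. This proves Assumption 2.

**Step 3: dispersion.** For $|T|\ge n-1$, let $U_T$ be the $p\times N$ matrix with columns $u_j=\beta_T-\beta_{T\setminus j}$, which are zero for $j\notin T$. For $j\in T$, we have $\nabla F_T(\beta_T-u_j)=X_jm_j'(\beta_{T\setminus j})$. Expanding the left side around $\beta_T$ gives

$$H_Tu_j=-X_jm_j'(\beta_{T\setminus j})+\sum_{r\in T}X_r\omega_r,\qquad|\omega_r|\le C(X_r^\top u_j)^2.$$

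By (C1), $\omega_j\prec1$ and $\omega_r\prec1/N$ for $r\ne j$. Thus $H_Tu_j=c_jX_j+e_j$, with $c_j\prec1$ and $|e_j|\prec1$. It follows that

$$\|U_T\|_{\rm op}\le\|H_T^{-1}\|_{\rm op}\Big\{\|\mathbf X\|_{\rm op}\max_j|c_j|+\Big(\sum_j|e_j|^2\Big)^{1/2}\Big\}\prec N^{-1/2}.$$

Fix $i\ne l$ and put $a_i=\psi_0'(X_i^\top\beta_{T_i},Y_i)\prec1$. By (C1) and (C2), row $i$ of $d$ equals $a_iX_i^\top U_{T_i\setminus l}$ up to errors that are $\prec1/N$ in entries $j\ne l$ and $\prec N^{-1/2}$ in entry $l$. The error vector therefore has norm $\prec N^{-1/2}$. The same holds with $i$ and $l$ exchanged. Since the rows of $d$ have norm $\prec1$,

$$(dd^\top)_{il}-a_ia_l\,X_i^\top U_{T_i\setminus l}U_{T_l\setminus i}^\top X_l\prec N^{-1/2}.$$

The vector $U_{T_i\setminus l}U_{T_l\setminus i}^\top X_l$ does not involve $Z_i$ and has norm $\prec N^{-1/2}$. Hence $(dd^\top)_{il}\prec N^{-1/2}$, while $(dd^\top)_{ii}\prec1$. We conclude that

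$$\|d\|_{\rm op}^4\le\|dd^\top\|_F^2\prec N,$$

which is Assumption 4 with $c=1/4$. □

## D The two examples

**One nearest neighbor.** Code the labels as signs $Y_i$, and let $\nu(i)$ be the nearest neighbor of $i$. Every risk equals $1/2$, and $\xi_i=-Y_iY_{\nu(i)}/2$. Given the covariates, $E[\xi_i\xi_j]$ for $i\ne j$ equals $1/4$ if $i$ and $j$ are mutual nearest neighbors, and is zero otherwise.

An interior spacing joins mutual neighbors exactly when it is smaller than both adjacent spacings. By exchangeability, this has probability $1/3$. The expected number of ordered mutual pairs is thus $2N/3+O(1)$. Hence $E\xi_i^2=1/4$ and $\sigma_N^2\to5/12$, so $\theta_N^2\to3/5$.

**Least squares.** For an $n'\times p$ standard Gaussian matrix with $n'\ge p+4$, the norm of the pseudoinverse exceeds $te\sqrt{n'}/(n'-p+1)$ with probability at most $t^{-(n'-p+1)}$ for $t\ge1$ [22, Proposition 10.4]. When $\limsup p/n<1$, all fixed moments of $1/\mu_T$ are therefore bounded, which gives condition (iii).

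Now let $X\sim N(0,I_p)$ and $Y=X^\top\beta+\epsilon$, with $|\beta|$ bounded and independent $\epsilon\sim N(0,1)$. Use squared error and let $p/N\to\gamma\in(0,1)$. Let $\beta^\circ$ and $H$ be the fit and Gram matrix computed without units 1 and 2. Put

$$e_i=Y_i-X_i^\top\beta^\circ,\qquad h_i=X_i^\top H^{-1}X_i,\qquad g=X_1^\top H^{-1}X_2.$$

The Sherman–Morrison formula gives

$$d_{12}=\Big(e_1-\frac{g\,e_2}{1+h_2}\Big)^2-e_1^2,$$

and symmetrically for $d_{21}$.

By the standard inverse Wishart limits, $h_i$ and $|\beta^\circ-\beta|^2$ converge in probability to $\gamma/(1-\gamma)$, and $NX_1^\top H^{-2}X_1$ converges to $\gamma/(1-\gamma)^3$. Given all units except unit 2, the pair $(e_2,\sqrt Ng)$ is Gaussian with covariance $-\sqrt NX_1^\top H^{-1}(\beta^\circ-\beta)=O_p(N^{-1/2})$. Hence $(e_1,e_2,\sqrt Ng)$ converges to independent centered normal variables. Their variances are $\rho$, $\rho$ and $\gamma/(1-\gamma)^3$, where $\rho=1/(1-\gamma)$.

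All fixed moments of $e_1$, $e_2$ and $\sqrt Ng$ are bounded, so expectations converge as well:

$$E\xi_1^2\to2\rho^2,\qquad N\,E[d_{12}d_{21}]\to4(1-\gamma)^2\rho^2\frac{\gamma}{(1-\gamma)^3}=\frac{4\rho^2\gamma}{1-\gamma}.$$

By (1) and (A4), $\sigma_N^2\to2\rho^2(1+\gamma)/(1-\gamma)$. Thus Assumption 5 holds, and $\theta_N^2\to(1-\gamma)/(1+\gamma)$. □
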